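\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title[Ricci flow on three-manifolds with boundary]{Singularities of the Ricci flow on three-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe the finite time singularities of the Ricci flow on a compact three-manifold whose boundary is kept umbilic and convex, with no assumption on the curvature of the initial metric. The flow satisfies a Hamilton--Ivey estimate and does not collapse, and near every point of large curvature it is close to a $\kappa$-solution or to half of one. If the boundary is concave, the flow can collapse in finite time.
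\end{abstract}
\maketitle

{\footnotesize\noindent\textit{Key words:} Ricci flow; manifolds with boundary; no local collapsing; canonical neighbourhoods.

\noindent AMS \textit{Mathematics subject classification:} Primary 53E20; 35K55.}

\section{Introduction}

Our understanding of singularities of the Ricci flow on closed three-manifolds rests on three theorems: the pinching estimate of Hamilton and Ivey \cite{Hamilton2,Ivey}, and Perelman's no local collapsing and canonical neighbourhood theorems \cite{Perelman}. Their strength is that they hold for every initial metric.

On manifolds with boundary much less is known. Short time existence has been proved, for various boundary conditions, by Shen \cite{Shen}, Pulemotov \cite{Pulemotov}, Gianniotis \cite{Gianniotis}, Chow \cite{Chow} and Jouttij\"arvi \cite{Jouttijarvi}. If the boundary is totally geodesic, the closed theory applies to the double. Otherwise, the results on the later behaviour of the flow that we know of concern surfaces, or assume positive curvature or symmetry. Cortissoz and Murcia \cite{CM} showed that a positively curved surface with convex boundary has the round hemisphere as its blow up limit, and Cortissoz \cite{Cortissoz} studied positively curved three-manifolds with convex umbilic boundary. More recently, Bang, Chen and Du \cite{BCD} classified positively curved ancient solutions of bounded diameter on the disc, and Li \cite{Li} studied rotationally symmetric flows on balls.

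In this paper we prove the three theorems above for Shen's boundary value problem. Let $M$ be a compact connected three-manifold with $\partial M\neq\emptyset$. Let $\nu$ be the outward unit normal and $h(X,Y)=\ip{\nabla_X\nu}{Y}$ the second fundamental form. We consider
\begin{equation}\label{flow}
\left\{
\begin{array}{ll}
\frac{\partial g}{\partial t}=-2\Ric_g &\mbox{in}\quad M\times[0,T)\\
h_g=\lambda(t)\,g &\mbox{on}\quad \partial M\times[0,T)\\
g(\cdot,0)=g_0 &\mbox{in}\quad M,
\end{array}
\right.
\end{equation}
where $T<\infty$ and $\lambda$ is a smooth function on $[0,T]$. For constant $\lambda$, every $g_0$ satisfying the boundary condition has a solution for a short time, which is smooth for $t>0$ (\cite{Shen}; see also \cite{Cortissoz}). Moving the initial time slightly if necessary, we take solutions to be smooth on $M\times[0,T)$.

We write $R$ for the scalar curvature and $K_{\min}$ for the least sectional curvature at a point. Our first result is the following.

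\begin{theorem}\label{main1}
Let $g(t)$ be a solution to (\ref{flow}) with $\lambda\geq0$. There are constants $N,\kappa>0$, depending only on $g_0$, $T$ and a bound for $|\lambda|$ and $|\lambda'|$, such that the following holds for all $t\in[0,T)$.
\begin{itemize}
\item[(a)] For every integer $j\geq0$,
\[
R+jK_{\min}+2\cdot4^jN\geq0 .
\]
\item[(b)] If $r\leq\sqrt T$ and $R(\cdot,t)\leq r^{-2}$ on the ball $B_{g(t)}(x,r)$, then
\[
\Vol_{g(t)}B_{g(t)}(x,r)\geq\kappa r^3 .
\]
\end{itemize}
\end{theorem}

Part (a) is the Hamilton--Ivey estimate. It gives $R\geq-2N$ and, on choosing $4^jN$ comparable to $R$, it gives $K_{\min}\geq-CR/\log R$ where $R$ is large.

A \emph{$\kappa$-solution} is a complete nonflat Ricci flow without boundary, defined for $t\leq0$, which has bounded nonnegative sectional curvature and satisfies (b) for all $r>0$. We call a flow a \emph{model} if it is a $\kappa$-solution, or if it has totally geodesic boundary and its double is a $\kappa$-solution. A point $(x,t)$ with $Q=R(x,t)>0$ is \emph{$\epsilon$-canonical} if the flow $s\mapsto Qg(t+s/Q)$ on $B(x,\epsilon^{-1})\times[-\epsilon^{-1},0]$ is $\epsilon$-close in $C^{[1/\epsilon]}$, up to the boundary, to the corresponding part of a model.

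\begin{theorem}\label{main2}
Let $g(t)$ be as in Theorem \ref{main1}, with $M$ orientable. If $R$ is bounded, then $g(t)$ converges smoothly as $t\to T$. Otherwise, for each $\epsilon>0$, all points of sufficiently large scalar curvature are $\epsilon$-canonical. Moreover, if $Q_i=R(x_i,t_i)\to\infty$, then a subsequence of the pointed flows $(M,Q_ig(t_i+s/Q_i),x_i)$, $s\leq 0$, converges smoothly to a model.
\end{theorem}

By the classification in \cite{Brendle,BDS}, each blow up limit, or its double, is therefore covered by the round sphere, the round cylinder, the Bryant soliton or Perelman's ancient oval.

Let us outline the proof. The boundary terms in the evolution of the curvature and of Perelman's entropy have no sign, so that even a lower bound for $R$ does not follow directly from the Maximum Principle. These terms are of lower order as long as two sheets of $\partial M$ do not come too close to each other. In \cite{CM} this is ruled out, for positively curved surfaces, by a lower bound on the length of geodesics orthogonal to the boundary. Without a sign on the curvature such a bound has to come from the flow itself. Our main new ingredient is the estimate
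\begin{equation}\label{lip}
\left|\nu(y)-P_\gamma\nu(x)\right|\leq12\int_\gamma\sqrt{R+12N}\,ds
\end{equation}
for \emph{every} path $\gamma$ in $M$ joining two points $x,y\in\partial M$, where $P_\gamma$ is parallel transport. We prove it by a maximum principle on the space of paths. It implies a trace inequality, which controls the boundary terms in Perelman's functionals and provides barriers for the pinching estimate. The pinching estimate is in turn needed for (\ref{lip}), and a continuity argument closes the circle.

The proof of (\ref{lip}) is inspired by Andrews' two-point maximum principle \cite{Andrews}, and by the second variation along parallel frames in \cite[\S8]{Perelman} and \cite{McCannTopping}. Edelen \cite{Edelen} used a trace inequality to absorb boundary terms in pinching estimates for free boundary mean curvature flow. Once Theorem \ref{main1} and a local compactness result are available, Theorem \ref{main2} follows by Perelman's argument.

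Our last result shows that convexity cannot be dropped.

\begin{theorem}\label{main3}
There is a solution to (\ref{flow}) on $\mathbb T^2\times[-1,1]$, with $\lambda\equiv-1$ and $T<\infty$, for which conclusion (b) of Theorem \ref{main1} fails for every $\kappa>0$.
\end{theorem}

The paper is organized as follows. Section \ref{evolution} contains the boundary conditions satisfied by the curvature, and Section \ref{functionals} the evolution of Perelman's functionals. In Section \ref{normal} we prove (\ref{lip}) and the trace inequality. The three theorems are proved in Sections \ref{proof1}, \ref{proof2} and \ref{proof3}. Two appendices deal with derivative estimates at the boundary and with doubling.

\section{Evolution equations}\label{evolution}

Our sign convention is $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. In dimension three the principal sectional curvatures are $(a+b-c)/2$, where $a,b,c$ are the eigenvalues of $\Ric$ in some order. Hence
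\begin{equation}\label{rmric}
|\Rm(X,Y)Z|\leq|\Ric|\,|X|\,|Y|\,|Z| .
\end{equation}
We use the metric time derivative $\nabla_tY=\partial_tY-\Ric(Y)$, extended to tensors, and write $\Box=\nabla_t-\Delta$. If $X$ does not depend on $t$ and $\{e_i\}$ is an orthonormal frame, then
\begin{equation}\label{commutator}
\nabla_t\nabla_XY-\nabla_X\nabla_tY=\sum_i(\nabla_{e_i}\Rm)(e_i,X)Y .
\end{equation}
Indeed, by the evolution of the connection and the contracted Bianchi identity, the product of either side with $Z$ is $\nabla_Z\Ric(X,Y)-\nabla_Y\Ric(X,Z)$.

Let $\mu_1\leq\mu_2\leq\mu_3$ be the eigenvalues of $\mathcal E=Rg-2\Ric$, so that $\mu_1=2K_{\min}$ and $R=\mu_1+\mu_2+\mu_3$. If $e$ is a unit eigenvector for $\mu_1$, then (see \cite{Hamilton2})
\begin{equation}\label{ode}
\Box R=2|\Ric|^2=\sum_{i\leq k}\mu_i\mu_k,\qquad(\Box\mathcal E)(e,e)=\mu_1^2+\mu_2\mu_3 .
\end{equation}
For constant $\lambda$ the following identities are in \cite{Cortissoz}.

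\begin{proposition}\label{boundary}
Let $g(t)$ solve (\ref{flow}), let $X,Y$ be tangent to $\partial M$, and let $K^\top$ be the sectional curvature of $M$ on $T\partial M$. The normal line does not depend on $t$, $\nabla_t\nu=0$, $\Ric(X,\nu)=0$, and
\[
\nabla_\nu\Ric(X,Y)=\left(\lambda\Ric(\nu,\nu)-\lambda'\right)g(X,Y),\qquad
\partial_\nu R=\lambda\left(R+2K^\top\right)-4\lambda' .
\]
\end{proposition}

\begin{proof}
The Codazzi equation gives $\Ric(X,\nu)=0$. Differentiating $g(X,\nu)=0$ and $|\nu|=1$ in time gives the first two claims. Put $c=\Ric(\nu,\nu)$. Differentiating $\Ric(Y,\nu)=0$ along $\partial M$ we get
\[
\nabla_X\Ric(Y,\nu)=\lambda(cg-\Ric)(X,Y).
\]
The formula for $\nabla_\nu\Ric(X,Y)$ follows by comparing $\partial_th=\lambda'g-2\lambda\Ric$ with the variation formula
\[
\partial_th(X,Y)=-c\,h(X,Y)+\nabla_X\Ric(Y,\nu)+\nabla_Y\Ric(X,\nu)-\nabla_\nu\Ric(X,Y).
\]
The contracted Bianchi identity now reads
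\[
\tfrac12\partial_\nu R=\nabla_\nu\Ric(\nu,\nu)+\lambda(3c-R)=\partial_\nu R-2(\lambda c-\lambda')+\lambda(3c-R).
\]
Since $2(R-c)=R+2K^\top$, this is the last formula.
\end{proof}

\section{Perelman's functionals on three-manifolds with boundary}\label{functionals}

Fix $t_2\in(0,T)$. By a \emph{conjugate heat flow} we mean the solution to
\[
-\partial_tu=\Delta u-Ru\quad\mbox{in}\quad M\times[0,t_2),\qquad\partial_\nu u=0\quad\mbox{on}\quad\partial M\times[0,t_2),
\]
whose value at $t_2$ is a given smooth positive function of integral one. It is positive and continuous, smooth for $t<t_2$, and continuous in $H^1$ up to $t_2$. Its integral is one at all times. Write $u=e^{-f}$ and $\tau=t_2+r^2-t$, with $r>0$. Perelman's functionals are
\[
\mathcal F=\int_M\left(|\nabla f|^2+R\right)u\,dV,\qquad
\mathcal W=\tau\mathcal F-\int_Mu\log u\,dV-\tfrac32\log(4\pi\tau)-3 .
\]
The next computation is the analogue of those made for surfaces in \cite[\S3]{CM}.

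\begin{proposition}\label{monotonicity}
If $\lambda\geq0$, then
\[
\frac{d\mathcal F}{dt}\geq\frac23\mathcal F^2+\int_{\partial M}u\,\partial_\nu R\,dA,\qquad
\frac{d\mathcal W}{dt}\geq\tau\int_{\partial M}u\,\partial_\nu R\,dA .
\]
\end{proposition}

\begin{proof}
Let $v=(2\Delta f-|\nabla f|^2+R)u$. Since $\partial_\nu f=0$, we have $\mathcal F=\int v=\int(R+\Delta f)u$. Perelman's pointwise identity \cite[\S9]{Perelman}, in the form
\[
(-\partial_t-\Delta+R)v=-2|\Ric+\nabla^2f|^2u,
\]
gives
\[
\mathcal F'=2\int_M|\Ric+\nabla^2f|^2u-\int_{\partial M}\partial_\nu v .
\]
The normal line is fixed, so $\partial_\nu f_t=0$, where $f_t=-\Delta f+|\nabla f|^2-R$. Therefore
\[
\partial_\nu v=u\,\partial_\nu\left(|\nabla f|^2-R\right)=-u\left(2\lambda|\nabla f|^2+\partial_\nu R\right),
\]
and the first inequality follows from the Cauchy--Schwarz inequality. Since $\frac{d}{dt}\int u\log u=\mathcal F$, we have $\mathcal W'=\tau\mathcal F'-2\mathcal F+\frac3{2\tau}$. The second inequality follows because $\frac23\tau\mathcal F^2-2\mathcal F+\frac3{2\tau}\geq0$.
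\end{proof}

\section{Controlling the normal to the boundary}\label{normal}

From now on, except in Section \ref{proof3}, $g(t)$ is as in Theorem \ref{main1}. We rescale so that $T=1$, and fix $\Lambda\geq1$ with $\lambda,|\lambda'|\leq\Lambda$. The constant $N\geq10^9\Lambda^2$ will be taken large, depending only on $g_0$ and $\Lambda$. In this section we assume that, for some $t_1<1$,
\begin{equation}\label{H}
R\geq-2N\quad\mbox{and}\quad R+2K_{\min}\geq-32N\qquad\mbox{on}\quad M\times[0,t_1].
\end{equation}
These are the cases $j=0$ and $j=2$ of Theorem \ref{main1}(a). Put
\[
\rho=R+(11+t)N,\qquad\sigma=6\sqrt\rho .
\]
Then $\rho\geq9N$ and $\sigma\geq\sigma_0:=18\sqrt N$. By (\ref{ode}) and the concavity of the square root, $\Box\sigma\geq(36|\Ric|^2+18N)/\sigma$. Since $\rho\leq9|\Ric|^2+18N$, we get
\begin{equation}\label{boxsigma}
\Box\sigma\geq27\frac{|\Ric|^2}{\sigma}+\frac{\sigma}{36}.
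\end{equation}
By Proposition \ref{boundary} and (\ref{H}), on $\partial M$ we have
\begin{equation}\label{flux}
\partial_\nu R\geq-32\lambda N-4\Lambda\geq-36\Lambda N ,
\end{equation}
and so
\begin{equation}\label{fluxsigma}
\partial_\nu\sigma+2\lambda\sigma=\frac{18}{\sigma}\left(\partial_\nu R+4\lambda\rho\right)\geq\frac29\lambda\sigma-\frac{72\Lambda}{\sigma}.
\end{equation}

\subsection{A maximum principle on the space of paths}
An \emph{arc} is a Lipschitz path $\gamma:[0,\ell]\to M$ whose endpoints $x=\gamma(0)$ and $y=\gamma(\ell)$ lie on $\partial M$. Given an arc and a time $t$, let $\eta$ be the vector field along $\gamma$ defined by
\[
\nabla_s\eta=\lambda\dot\gamma,\qquad\eta(0)=\nu(x),
\]
and set
\[
w(\gamma)=\nu(y)-\eta(\ell),\qquad L(\gamma)=\int_\gamma\sigma\,ds .
\]
Along paths contained in $\partial M$ the normal itself solves the equation for $\eta$; compare the normal tractor of an umbilic hypersurface in \cite{BEG}. Because of this, the first variation of $w$ will have no endpoint terms.

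\begin{theorem}\label{paths}
If $N$ is large and (\ref{H}) holds, then $|w(\gamma)|<L(\gamma)$ for every nonconstant arc $\gamma$ and every $t\in[0,t_1]$. In particular (\ref{lip}) holds on $[0,t_1]$.
\end{theorem}

\begin{proof}
Unless we say otherwise, arcs have unit speed at the time considered. We have $|\eta(\ell)-P_\gamma\nu(x)|\leq\lambda\ell\leq L/3$. Hence $|w|\leq L$ implies
\begin{equation}\label{twoL}
|\nu(y)-P_\gamma\nu(x)|\leq2L(\gamma),
\end{equation}
which gives (\ref{lip}). On the other hand, if $|w|\geq L$, then $L\leq2+L/3$, so that
\begin{equation}\label{sizes}
L\leq3,\qquad\ell\leq3/\sigma_0,\qquad|\eta|\leq2 .
\end{equation}

\emph{Step 1. A first extremal arc.} Extend $\nu$ to a smooth field $\bar\nu$ on $M\times[0,t_1]$ with $\nabla\bar\nu=\lambda\,\mathrm{Id}$ along $\partial M$. Then $w$ is the integral of the parallel transports of $\nabla_{\dot\gamma}\bar\nu-\lambda\dot\gamma$. Thus $|w|\leq C(t)\min\{\ell,\ell^2\}$, where $C(t)$ is bounded on $[0,t_1]$ and $C(0)$ depends only on $g_0$. We take $N$ so large that $\sigma_0>C(0)$. The claim then holds at $t=0$.

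The set of times at which the claim fails is closed. Indeed, nonconstant arcs with $|w|\geq L$ have length bounded above and below. Parametrized with constant speed on $[0,1]$, a sequence of them has a subsequence which converges uniformly, with weakly convergent derivatives. Under such convergence $w$ is continuous and $L$ is lower semicontinuous. The limit has $|w|\geq L$ and $w\neq0$.

Suppose that the claim fails, and let $t_*>0$ be the first time at which it does. By continuity, $|w|\leq L$ for all arcs and all $t\leq t_*$, and at $t_*$ equality holds for some arc with $w\neq0$. This arc is not contained in $\partial M$. If an arc is cut at points of $\partial M$, then $L$ is additive, and so is $w$ after parallel transport. Hence equality holds for each piece. We may therefore choose a nonconstant arc $\gamma$, with $|w|=L$ at time $t_*$, which meets $\partial M$ only at its endpoints.

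Let $\xi$ be the parallel field along $\gamma$ with $\xi(\ell)=w/|w|$. When we vary the arc or the time, we move $\xi(\ell)$ by parallel transport along the curve of endpoints, or by $\nabla_t$. The function
\[
Z=L-\ip{w}{\xi(\ell)}
\]
is nonnegative for $t\leq t_*$, and it vanishes at $(\gamma,t_*)$.

\emph{Step 2. The first variation.} Let $\Gamma(s,a)$ be a variation of $\gamma$ through arcs at time $t_*$. Put $V=\partial_a\Gamma$ and $\alpha=\nabla_a\eta-\lambda V$. Since $\nabla_V\nu=\lambda V$ at both endpoints, for all $a$ we have
\begin{equation}\label{alpha}
\nabla_s\alpha=\Rm(\partial_s\Gamma,V)\eta,\qquad\alpha(0,a)=0,\qquad\nabla_aw=-\alpha(\ell,a).
\end{equation}
Hence the first variation of $Z$ is
\[
\delta L(V)+\int_0^\ell\ip{\Rm(\dot\gamma,V)\eta}{\xi}ds,\qquad
\delta L(V):=\int_0^\ell\left(\ip{\nabla\sigma}{V}+\sigma\ip{\dot\gamma}{\nabla_sV}\right)ds .
\]
Compactly supported variations give the equation
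\begin{equation}\label{EL}
\ip{\nabla_s(\sigma\dot\gamma)}{V}=\ip{\nabla\sigma}{V}+\ip{\Rm(\dot\gamma,V)\eta}{\xi}\quad\mbox{for all}\quad V,
\end{equation}
at first in the weak sense. It follows that $\dot\gamma$ is Lipschitz, and then that $\gamma$ is smooth on $[0,\ell]$. Thus, for every field $V$ along $\gamma$,
\begin{equation}\label{firstvar}
\delta L(V)+\int_0^\ell\ip{\Rm(\dot\gamma,V)\eta}{\xi}ds=\sigma\ip{\dot\gamma}{V}\Big|_0^\ell .
\end{equation}
Moving either end of $\gamma$ by the flow of a vector field tangent to $\partial M$, we conclude that
\[
\dot\gamma(0)=-\nu(x),\qquad\dot\gamma(\ell)=\nu(y).
\]

\emph{Step 3. The second variation.} Let $k=\nabla_s\dot\gamma$. Let $E_1,E_2$ be orthonormal fields normal to $\gamma$ with $\nabla_sE_i=-\ip{k}{E_i}\dot\gamma$. They are tangent to $\partial M$ at the endpoints, so each is the velocity of a variation $\Gamma_i$ through arcs. Let $\delta_i^2$ denote the second derivative along $\Gamma_i$ at $a=0$, and put $U=\sum_i\nabla_a\partial_a\Gamma_i$. At both endpoints, $\ip{U}{\nu}=-2\lambda$.

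The second variation of the length element gives
\[
\sum_i\delta_i^2L=\int_0^\ell\Big(\sum_i\nabla^2\sigma(E_i,E_i)-2\ip{\nabla\sigma}{k}-\sigma\Ric(\dot\gamma,\dot\gamma)\Big)ds+\delta L(U).
\]
Here $\sum_i\nabla^2\sigma(E_i,E_i)=\Delta\sigma-\frac{d^2\sigma}{ds^2}+\ip{\nabla\sigma}{k}$. With the map $\gamma$ held fixed, $\partial_tL=\int(\partial_t\sigma-\sigma\Ric(\dot\gamma,\dot\gamma))\,ds$. Therefore
\begin{equation}\label{heatL}
\partial_tL-\sum_i\delta_i^2L=\int_0^\ell\left(\Box\sigma+\ip{\nabla\sigma}{k}\right)ds+\partial_\nu\sigma(x)+\partial_\nu\sigma(y)-\delta L(U).
\end{equation}

Next let $\alpha_i$ be the field $\alpha$ of the variation $\Gamma_i$, and put $\beta=\sum_i\nabla_a\alpha_i$ and $\zeta=\nabla_t\eta$. By (\ref{alpha}) and $\nabla_t\nu=0$, we have $\beta(0)=\zeta(0)=0$ and
\begin{equation}\label{heatw}
-\Big(\partial_t-\sum_i\delta_i^2\Big)\ip{w}{\xi(\ell)}=\ip{\zeta-\beta}{\xi}(\ell)=\int_0^\ell\ip{\nabla_s\zeta-\nabla_s\beta}{\xi}ds .
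\end{equation}
Differentiating (\ref{alpha}) in $a$ gives
\[
\begin{aligned}
\nabla_s\beta={}&\sum_i(\nabla_{E_i}\Rm)(\dot\gamma,E_i)\eta+\Rm(\dot\gamma,U-k)\eta\\
&+\lambda\Ric(\dot\gamma)+2\sum_i\Rm(\dot\gamma,E_i)\alpha_i .
\end{aligned}
\]
Differentiating $\nabla_s\eta=\lambda\dot\gamma$ in $t$, and using (\ref{commutator}) in the frame $\dot\gamma,E_1,E_2$, gives
\[
\nabla_s\zeta=\sum_i(\nabla_{E_i}\Rm)(\dot\gamma,E_i)\eta+\lambda'\dot\gamma-\lambda\Ric(\dot\gamma).
\]

Now add (\ref{heatL}) and (\ref{heatw}). The derivatives of the curvature cancel. By (\ref{EL}), the terms containing $k$ add up to $\sigma|k|^2$. By (\ref{firstvar}), those containing $U$ add up to $2\lambda(\sigma(x)+\sigma(y))$. Since $\partial_tZ\leq0$ and $\delta_i^2Z\geq0$, we obtain
\begin{equation}\label{key}
\begin{aligned}
0\geq{}&\int_0^\ell\left(\Box\sigma+\sigma|k|^2\right)ds+(\partial_\nu\sigma+2\lambda\sigma)(x)+(\partial_\nu\sigma+2\lambda\sigma)(y)\\
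&+\int_0^\ell\Big\langle\lambda'\dot\gamma-2\lambda\Ric(\dot\gamma)-2\sum_i\Rm(\dot\gamma,E_i)\alpha_i,\ \xi\Big\rangle ds .
\end{aligned}
\end{equation}

\emph{Step 4. The contradiction.} Let $J=\int_\gamma|\Ric|\,ds$. By (\ref{rmric}), (\ref{sizes}) and (\ref{alpha}) we have $|\alpha_i|\leq2J$. Also $J^2\leq L\int|\Ric|^2/\sigma\leq3\int|\Ric|^2/\sigma$. So the last integral in (\ref{key}) has absolute value at most
\[
\Lambda\ell+2\lambda J+8J^2\leq\frac{3\Lambda}{\sigma_0}+\lambda^2+27\int_0^\ell\frac{|\Ric|^2}{\sigma}\,ds .
\]
We insert (\ref{boxsigma}) and (\ref{fluxsigma}) in (\ref{key}), and use $\frac49\lambda\sigma_0\geq\lambda^2$. The result is
\begin{equation}\label{small}
\int_0^\ell\sigma\left(|k|^2+\tfrac1{36}\right)ds\leq\frac{147\Lambda}{\sigma_0}<\frac2{81}.
\end{equation}
But $\gamma$ leaves $\partial M$ orthogonally and returns to it orthogonally, so by (\ref{twoL})
\[
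\int_0^\ell|k|\,ds\geq|\dot\gamma(\ell)-P_\gamma\dot\gamma(0)|=|\nu(y)+P_\gamma\nu(x)|\geq2-2L .
\]
As $\sigma\geq1$, we have $|k|\leq\sigma(|k|^2+\frac14)$. Hence
\[
2\leq\int_0^\ell\sigma\left(|k|^2+\tfrac94\right)ds\leq81\int_0^\ell\sigma\left(|k|^2+\tfrac1{36}\right)ds,
\]
which contradicts (\ref{small}).
\end{proof}

\subsection{A trace inequality}

\begin{corollary}\label{trace}
Under the hypotheses of Theorem \ref{paths}, for every $t\leq t_1$ and every smooth $u\geq0$,
\[
\int_{\partial M}u\,dA\leq\int_M\left(\tfrac32|\nabla u|+54\sqrt\rho\,u\right)dV .
\]
\end{corollary}

\begin{proof}
We extend $\nu$ by a variant of McShane's formula. For a unit vector $e\in T_pM$ let
\[
\Psi(p,e)=\min\Big\{1,\ \inf_\gamma\left(\ip{P_\gamma\nu(x)}{e}+2L(\gamma)\right)\Big\},
\]
where $\gamma$ ranges over the Lipschitz paths from points $x\in\partial M$ to $p$. Then $|\Psi|\leq1$, and (\ref{twoL}) shows that $\Psi(p,e)=\ip{\nu(p)}{e}$ for $p\in\partial M$. If $c$ is a path from $p$ to $p'$, concatenation shows that $|\Psi(p',P_ce)-\Psi(p,e)|\leq2L(c)$.

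Let $X(p)$ be the average of $3\Psi(p,e)e$ over the unit sphere of $T_pM$. Then $X=\nu$ on $\partial M$. For a unit vector $e_0$ the average of $|\ip{e}{e_0}|$ is $\frac12$, so $|X|\leq\frac32$ and $|X(p')-P_cX(p)|\leq3L(c)$. Thus $X$ is Lipschitz, and $|\operatorname{div}X|\leq9\sigma$ almost everywhere. Now apply the Divergence Theorem to $uX$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof1}

We first combine the trace inequality with the evolution of $\mathcal F$.

\begin{lemma}\label{mass}
Assume the hypotheses of Theorem \ref{paths}, and let $u$ be a conjugate heat flow on $[0,t_2]$, where $t_2\leq t_1$. Then, for $t<t_2$,
\[
m(t):=\int_{\partial M}u\,dA\leq200\left(\sqrt N+(t_2-t)^{-1/2}\right).
\]
\end{lemma}

\begin{proof}
Corollary \ref{trace} and the Cauchy--Schwarz inequality give
\[
m\leq55\Big(\int_M(|\nabla f|^2+\rho)u\Big)^{1/2}\leq55\,(\mathcal F+12N)^{1/2}.
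\]
Whenever $\mathcal F\geq N$, Proposition \ref{monotonicity}, (\ref{flux}) and $N\geq10^9\Lambda^2$ therefore give
\[
\mathcal F'\geq\tfrac23\mathcal F^2-7200\,\Lambda N\mathcal F^{1/2}\geq\tfrac13\mathcal F^2 .
\]
Since $\mathcal F$ is finite on $[0,t_2)$, this forces $\mathcal F(t)\leq\max\{N,3/(t_2-t)\}$. The lemma follows.
\end{proof}

\subsection{Pinching}
Let $N_j=4^jN$ and $a_j=C_1\Lambda(j+1)^2$, where $C_1$ is a universal constant chosen below. We require that
\[
1000\,a_j\leq\sqrt{N_j}\quad\mbox{for all}\quad j\geq0,
\]
which holds for large $N$. We also require the sectional curvatures of $g_0$ to be less than $N/6$ in absolute value. They remain so on an interval $[0,t_0]$ with $t_0>0$, and on this interval $R+jK_{\min}+N_j>0$ for all $j$.

Assume (\ref{H}). We shall prove (a), with strict inequality, on $[0,t_1]$. The cases $j=0,2$ then show that (\ref{H}) persists a little beyond $t_1$. By continuity, (\ref{H}) and (a) will hold on all of $[0,1)$.

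Take a smooth function $\chi(t)$ with values in $[0,1]$, which vanishes near $0$ and equals $1$ for $t\geq t_0$. Let $\varphi_j\geq0$ be the smooth solution to
\[
\Box\varphi_j=-\tfrac12N_j\varphi_j,\qquad\partial_\nu\varphi_j=\chi,\qquad\varphi_j(\cdot,0)=0 .
\]
For a conjugate heat flow $u$ on $[0,t_2]\subset[0,t_1]$ we have
\[
\frac{d}{dt}\int_M\varphi_ju=-\tfrac12N_j\int_M\varphi_ju+\chi m .
\]
By Lemma \ref{mass}, at time $t_2$,
\[
\int_M\varphi_ju\leq200\int_0^\infty e^{-N_js/2}\left(\sqrt N+s^{-1/2}\right)ds\leq\frac{1000}{\sqrt{N_j}} .
\]
Since $u(\cdot,t_2)$ is arbitrary, $a_j\varphi_j\leq1$ on $M\times[0,t_1]$. The functions $n_j=N_j(1+a_j\varphi_j)$ thus satisfy
\begin{equation}\label{barrier}
N_j\leq n_j\leq2N_j,\qquad\Box n_j\geq-\tfrac12N_j^2,\qquad\partial_\nu n_j=a_jN_j\quad\mbox{for}\quad t\geq t_0 .
\end{equation}

It suffices to show that all the functions $G_j=R+jK_{\min}+n_j$ are positive on $M\times[0,t_1]$. This is true for $t\leq t_0$, and by compactness it is true for all but finitely many $j$. If it fails, there is a first time $t>t_0$ at which some $G_j$ vanishes, say at $p$, and at that time $G_i\geq0$ for all $i$. Put $X=-\mu_1(p,t)$ and $n=n_j(p,t)$, so that $R+n=jX/2$. From $G_{j+1}\geq0$ we get $X\leq14N_j$. Hence $R\leq7jN_j$, and
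\begin{equation}\label{level}
|\mu_i|\leq28(j+1)N_j,\qquad i=1,2,3 .
\end{equation}

Let $e$ be a unit eigenvector for $\mu_1$. If $p\in\partial M$ we can choose $e$ tangent or normal to $\partial M$, because $\nu$ is an eigenvector of $\Ric$. Extend $e$ to a unit field with $\nabla e=\nabla_te=0$ at $(p,t)$. The smooth function
\[
G=R+\tfrac j2\mathcal E(e,e)+n_j
\]
satisfies $G\geq G_j$ and vanishes at $(p,t)$.

If $p\in\partial M$, then $\partial_\nu G\leq0$. But Proposition \ref{boundary}, (\ref{barrier}) and (\ref{level}) give
\[
\partial_\nu G\geq a_jN_j-C\Lambda(j+1)^2N_j
\]
with $C$ universal. We choose $C_1>C$, and this case is excluded.

If $p$ is an interior point, then $\Box G\leq0$. By (\ref{barrier}) we reach a contradiction once we show that
\[
D:=\Box R+\tfrac j2(\mu_1^2+\mu_2\mu_3)\geq\tfrac23N_j^2 .
\]
For $j=0$ we have $D\geq\frac23R^2=\frac23n^2$, as required. For $j\geq1$, the inequality $G_{j-1}\geq0$ gives $X\geq2n-N_j\geq n$. Substituting $jX/2=R+n$ and using (\ref{ode}), we find
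\[
XD=\left[\mu_2^2(\mu_3+X)+\mu_3^2(\mu_2+X)+n\mu_2\mu_3\right]+nX^2 .
\]
The bracket is nonnegative if $\mu_2\mu_3\geq0$. Otherwise $\mu_2=-y<0<z=\mu_3$ with $y\leq X$, and the bracket is at least
\[
y^2z-yz^2+X(y^2-yz+z^2)\geq y^3 .
\]
Thus $D\geq nX\geq N_j^2$. This proves (a).

\subsection{No local collapsing}
We now know that (\ref{H}) holds for all $t_1<1$. Let $t_2\in(0,1)$ and $r\leq1$. By Proposition \ref{monotonicity}, (\ref{flux}) and Lemma \ref{mass}, every conjugate heat flow satisfies
\[
\mathcal W(t_2)\geq\mathcal W(0)-72\Lambda N\int_0^{t_2}m\,dt\geq\mathcal W(0)-C\Lambda N^{3/2}.
\]
The Sobolev inequality of $(M,g_0)$ bounds $\mathcal W(0)$ from below, uniformly in $u$ and in $\tau\leq2$. So at any time, and with $\tau=r^2$, we have $\mathcal W\geq-C_2$ for all smooth positive probability densities $u$, where $C_2=C_2(g_0,\Lambda)$. By approximation the same is true whenever $\sqrt u$ is Lipschitz.

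We finish as in \cite[\S13]{KleinerLott}. Let $R\leq r^{-2}$ on $B(x,r)$, and write $V(r)=\Vol B(x,r)$. Suppose first that $V(r)\leq16V(r/2)$. Take $\sqrt u$ proportional to $\min\{1,(2-2d(x,\cdot)/r)_+\}$. Then $r^2\mathcal F\leq257$, and $-\int u\log u\leq\log V(r)$ by Jensen's inequality. Hence
\[
V(r)\geq e^{-C_2-257}r^3 .
\]
In general, halve $r$ until $V(r)\leq16V(r/2)$. This takes finitely many steps, because the ratio tends to $8$, and each step decreases $V(r)/r^3$. This proves (b).
\hfill$\Box$

\section{Proof of Theorem \ref{main2}}\label{proof2}

\subsection{Compactness}
For $x\in\partial M$ consider the Fermi map
\[
\Phi(v,s)=\exp_y(-s\nu(y)),\qquad y=\exp^{\partial M}_x(v),\qquad s\geq0,
\]
and let $B^+_\delta$ be the Euclidean half-ball of radius $\delta$ in the variables $(v,s)$.

\begin{lemma}\label{fermi}
There are $\delta\geq\delta_1>0$, depending only on $\kappa$, with the following property. Let $\tilde g=Qg(t)$ with $Q\geq12N$, let $x\in\partial M$, and suppose that the sectional curvatures of $\tilde g$ lie in $[-1,1]$ on $B_{\tilde g}(x,1)$. Then the Fermi map of $\tilde g$ is a local diffeomorphism of manifolds with boundary on $B_\delta^+$, and $\Phi^*\tilde g$ is within a factor $2$ of the Euclidean metric. Moreover $\Phi$ is injective on $B^+_{\delta_1}$.
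\end{lemma}

\begin{proof}
If a geodesic $\gamma$ leaves $\partial M$ orthogonally at $y$ and returns to it at $y'$, then $\ip{P_\gamma\nu(y)}{\nu(y')}\leq0$. By (\ref{lip}), such a geodesic contained in $B(x,1)$ has length at least $\sqrt2/(12\sqrt7)$. So for small $\delta$ the map $\Phi$ is defined on $B_\delta^+$, and only the face $\{s=0\}$ is sent to $\partial M$. The principal curvatures of $\partial M$ for $\tilde g$ lie in $[0,1]$, so the first two claims follow from the Jacobi equation.

Consequently, every path from $x$ of length less than $\delta/2$ lifts to $B_\delta^+$. Suppose that two short normal geodesics which start near $x$ end at the same point. Lift the first to a vertical segment, and then lift the second backwards from the common endpoint. The second lift is a geodesic orthogonal to $\{s=0\}$, so it is the same vertical segment. Thus the normal exponential map is injective near $x$, on a neighbourhood of definite size.

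The lifting property also shows that $\Phi(B_\delta^+)$ contains $B(x,\delta/2)$. Theorem \ref{main1}(b) then bounds from below the area of the intrinsic disc of radius $\delta$ about $x$ in $\partial M$. The Gauss curvature of this disc is bounded, so \cite{CGT} bounds the injectivity radius of $\partial M$ at $x$ from below. This gives $\delta_1$.
\end{proof}

By a \emph{blow up sequence} we mean flows $g_i(s)=Q_ig(t_i+s/Q_i)$, $s\leq0$, with $Q_i\to\infty$ and $t_i\to1$. The rescaled functions $\lambda$ tend to zero with all their derivatives.

\begin{proposition}\label{compactness}
On regions covered by backward parabolic neighbourhoods whose size and curvature bound are locally uniform, a pointed blow up sequence subconverges smoothly, up to the boundary. The limit is a Ricci flow of nonnegative sectional curvature, whose boundary is totally geodesic or empty. It satisfies Theorem \ref{main1}(b) on relatively compact balls of any radius, and its double is a smooth Ricci flow.
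\end{proposition}

\begin{proof}
Theorem \ref{derivatives} bounds all the derivatives of the curvature. Lemma \ref{fermi} gives Fermi charts of uniform size along the boundary. Theorem \ref{main1}(b) and \cite{CGT} give normal charts of uniform size away from it. In these charts the metrics are bounded with all their derivatives, and the usual construction gives a limit (see \cite{Hamilton}, \cite[\S3.1]{Anderson} and \cite[\S4]{CM}). By Theorem \ref{main1}(a) the limit satisfies $R+jK_{\min}\geq0$ for all $j$, so $K_{\min}\geq0$. The volume bound passes to the limit. The last claim is Proposition \ref{double}.
\end{proof}

\subsection{Canonical neighbourhoods}
Theorem \ref{main1}(a) gives $|\Rm|\leq C(|R|+N)$. If $R$ is bounded, then Theorem \ref{derivatives} bounds all the derivatives of the curvature, and $g(t)$ converges smoothly as $t\to1$.

Recall that, for fixed $\kappa$, the pointed three-dimensional $\kappa$-solutions with $R=1$ at the base point form a compact set in the smooth topology (\cite[\S11.7]{Perelman}, \cite[Chapter 9]{MorganTian}). In particular they satisfy
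\begin{equation}\label{gradient}
|\nabla R|\leq CR^{3/2},\qquad|\partial_tR|\leq CR^2 .
\end{equation}
For small $\epsilon$ the same bounds, with a larger $C$, hold at $\epsilon$-canonical points.

\begin{lemma}\label{limit}
Let $\epsilon$ be small and $Q_i=R(x_i,t_i)\to\infty$. Suppose that every point with $t\leq t_i$ and $R\geq2Q_i$ is $\epsilon$-canonical. Then the corresponding blow up sequence, based at $x_i$, subconverges to a model.
\end{lemma}

\begin{proof}
Consider the doubles of $(M,g_i(s))$. They are compact length spaces, smooth on each side of $\partial M$. On bounded time intervals they have the following properties.
\begin{itemize}
\item[(i)] Each point $(y,s)$ has a backward parabolic neighbourhood of radius $c(1+|R(y,s)|)^{-1/2}$ on which $|\Rm|\leq C(1+|R(y,s)|)$. This follows from Theorem \ref{main1}(a) and from integrating (\ref{gradient}) where $R\geq2$.
\item[(ii)] Wherever the curvature stays locally bounded, they subconverge to a smooth noncollapsed Ricci flow without boundary, of nonnegative sectional curvature. Lengths, volumes and curvatures converge. This is Proposition \ref{compactness}.
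\item[(iii)] In such a limit, each point with $R>2$ has a neighbourhood which, after rescaling, is smoothly $\epsilon'$-close to a piece of a $\kappa$-solution, where $\epsilon'\to0$ as $\epsilon\to0$. Indeed, doubling the canonical neighbourhoods gives bi-Lipschitz closeness, with curvature bounds on a large backward parabolic neighbourhood. The limit is a smooth flow, so Shi's estimates and the compactness of $\kappa$-solutions turn this into smooth closeness.
\end{itemize}
In Perelman's proof of \cite[Theorem 12.1]{Perelman}, written out in \cite[\S52]{KleinerLott}, the rescaled flows enter only through (i)--(iii) and the existence of minimizing curves. Everything else takes place in the limits, which here are smooth and have no boundary. So that proof applies to the doubles. We recall its three steps.

First, at any time, the curvature stays bounded at bounded distance from points of bounded curvature. If not, take the limit (ii) on the ball of the critical radius. It contains a minimizing geodesic of finite length along which $R\to\infty$, and by (iii) the end of this geodesic is covered by necks. Rescaling the limit at that end produces a local Ricci flow of nonnegative curvature whose final slice is a nonflat piece of a metric cone. This contradicts Hamilton's strong maximum principle.

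Second, we therefore obtain a complete limit at time $0$. Its curvature is bounded. Otherwise (iii) would give necks of arbitrarily small radius in a complete manifold of nonnegative curvature, which is impossible.

Third, by (i) and (ii) the limit extends to a maximal interval $(s_0,0]$, with bounded curvature on compact subintervals. If $s_0$ were finite, Hamilton's Harnack inequality in the limit would give $R\leq C/(s-s_0)$, so that distances would change by a bounded amount. If the limit is compact, the minimum of $R$ stays bounded as $s\to s_0$, by the Maximum Principle. If it is not, the neck argument of \cite[\S52]{KleinerLott} bounds $R$ outside a compact set. In both cases the first step bounds $R$ uniformly on $(s_0,0]$, and then (i) extends the limit past $s_0$. Hence $s_0=-\infty$.

The limit of the doubles is thus a $\kappa$-solution. By Proposition \ref{compactness} the flows $(M,g_i,x_i)$ subconverge to this $\kappa$-solution, or to a flow whose double it is.
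\end{proof}

\noindent{\bf Finishing the proof of Theorem \ref{main2}.}
Fix a small $\epsilon$, and suppose that $R$ is unbounded on the set of points which are not $\epsilon$-canonical. Among those with $t\leq1-1/i$, choose $(x_i,t_i)$ whose scalar curvature exceeds half of the supremum. Lemma \ref{limit} applies, and shows that $(x_i,t_i)$ is $\epsilon$-canonical for some large $i$. This is a contradiction. So all points of large curvature are $\epsilon$-canonical. The hypothesis of Lemma \ref{limit} then holds, for large $i$, along every sequence with $R(x_i,t_i)\to\infty$, and this gives the last assertion.
\hfill$\Box$

\section{Proof of Theorem \ref{main3}}\label{proof3}

We look for a warped product, and use the principal curvature of the tori as a coordinate. Let $q(x,t)$ be the maximal positive solution, on $[-1,1]\times[0,T)$, to
\[
\left\{
\begin{array}{l}
q_t=q^2q_{xx}+2x^3q_x-8x^2q\\
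q_x=\pm\left(2+2/q\right)\quad\mbox{at}\quad x=\pm1\\
q(x,0)=25+\frac{26}{25}(x^2-1).
\end{array}
\right.
\]
The initial value satisfies the boundary condition. By the theory of scalar quasilinear equations \cite[Chapter V]{Lady}, $q$ exists, is even in $x$, is smooth for $t>0$, and can be continued as long as $q$, $1/q$ and $q_x$ are bounded.

\begin{lemma}\label{q}
We have $q\geq20$, $|q_x|\leq4$ and $T\leq1/20$. Consequently $\min q(\cdot,t)$ is unbounded as $t\to T$.
\end{lemma}

\begin{proof}
The function $x^2+20/(1-20t)$ is a strict subsolution. It lies below $q$ at $t=0$, and its outward derivative is $2<2+2/q$. So it stays below $q$, which gives $q\geq20$ and $T\leq1/20$. The function $z=q_x$ satisfies $|z|<3$ at $t=0$ and at $x=\pm1$, and
\[
z_t=q^2z_{xx}+(2qz+2x^3)z_x-2x^2z-16xq .
\]
At a first point of contact with $4-x^2$ we would have $z_t\leq-2q^2+32q<0$, which is impossible. So $z\leq4$, and $z\geq-4$ by symmetry.
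\end{proof}

Define $a(x,t)>0$ by $\partial_x\log a=-x/q$, $\partial_t\log a(0,t)=-q(0,t)$ and $a(0,0)=1$. With $g_{\mathbb T}$ a flat metric on the torus, let
\[
\hat g=q^{-2}dx^2+a^2g_{\mathbb T}.
\]
The tori have principal curvatures $-x$ with respect to the normal $q\partial_x$, so $h=-\hat g$ on both boundary components. The sectional curvature is $-x^2$ on the tangent planes of the tori, and $q-x^2$ on the planes containing $\partial_x$.

The function $Y=qq_x-2xq-2x^3$ vanishes at $x=\pm1$. The equation for $q$ gives
\[
Y_x-\frac{q_t+Yq_x}{q}=2x^2-2q,\qquad(\partial_t+Y\partial_x)\log a=2x^2-q .
\]
For the second identity, note that it holds at $x=0$ and that both sides have $x$-derivative $4x-q_x$. Together the two identities say that $\partial_t\hat g+\mathcal L_{Y\partial_x}\hat g=-2\Ric_{\hat g}$. Pulling back by the flow of $Y\partial_x$, started at a small positive time, we obtain a smooth solution to (\ref{flow}) with $\lambda\equiv-1$.

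Let $r=(4\max q(\cdot,t))^{-1/2}$. Then $R=4q-6x^2\leq r^{-2}$ everywhere. By Lemma \ref{q}, the width $\int_{-1}^1dx/q$ is at most $Cr^2$, and $a(\cdot,t)$ varies by a bounded factor. So every ball of radius $r$ has volume at most $Cr^4$. Since $r\to0$ along a sequence of times tending to $T$, the theorem follows.
\hfill$\Box$

\appendix

\section{Derivative estimates}

We need a local version of Shi's estimates up to the boundary. For related estimates see \cite{CM,Cortissoz,Gianniotis2}. The \emph{odd part} of a tensor along $\partial M$ is the part which changes sign under the reflection $\mathrm{Id}-2\nu\otimes\nu$. It consists of the components with an odd number of normal entries. Let $\mathcal I_k$ be the class of finite sums of contractions of products of $g$, $\nu$, time derivatives $\lambda^{(i)}$ with $i\geq0$, and tensors $\nabla^j\Ric$ with $j<k$, in which each term has at least one factor $\lambda^{(i)}$.

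\begin{lemma}\label{parity}
For a Ricci flow with $h=\lambda(t)g$, the odd part of $\nabla^k\Ric$ along $\partial M$ is given by a universal expression in $\mathcal I_k$.
\end{lemma}

\begin{proof}
For $k=0$ the odd part vanishes, and we argue by induction. Commuting two derivatives in $\nabla^k\Ric$ produces terms $\nabla^a\Ric*\nabla^b\Ric$ with $a+b=k-2$. Each term of their odd part has an odd factor, and so lies in $\mathcal I_k$.

If one of the $k$ derivatives is tangential, we may therefore take it to be the outermost one. The claim then follows by differentiating the case $k-1$ along $\partial M$, where $\nabla_X\nu=\lambda X$. If all derivatives are normal and $k=1$, the claim is contained in Proposition \ref{boundary}. If all are normal and $k\geq2$, we write $\nabla_\nu\nabla_\nu\nabla^{k-2}\Ric$ as $\nabla_t\nabla^{k-2}\Ric$, minus tangential second derivatives, plus quadratic terms as above. Since $\nabla_t\nu=0$, the derivative $\nabla_t$ commutes with taking odd parts, and it maps $\mathcal I_{k-2}$ into $\mathcal I_k$.
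\end{proof}

\begin{theorem}\label{derivatives}
Let $g(t)$ be as in Theorem \ref{main1}, with $T=1$. For each $m$ there is a constant $C_m$, depending on the solution, such that if $t\geq\frac12$, $r\leq\frac12$ and $|\Rm|\leq r^{-2}$ on $B_{g(t)}(x,r)\times[t-r^2,t]$, then $|\nabla^m\Rm|(x,t)\leq C_mr^{-2-m}$.
\end{theorem}

\begin{proof}
It suffices to bound $r\Theta(x,t)$, where $\Theta=\sum_{j\leq m}|\nabla^j\Ric|^{1/(j+2)}$ and $m\geq5$. Suppose that there is no such bound. The usual point selection, followed by rescaling, gives a sequence of flows with $\Theta(x_i,0)=1$, such that $\Theta\leq2$ and $\Rm\to0$ uniformly on backward parabolic neighbourhoods of $(x_i,0)$ whose radii tend to infinity. The scaling factors tend to infinity, so all $\lambda^{(k)}\to0$. By Shi's interior estimates and interpolation, the distance from $x_i$ to $\partial M$ must tend to $0$.

Pull the flows back to $B_\delta^+\times[-1,0]$ by the time zero Fermi maps of Lemma \ref{fermi} at the nearest boundary points. The metrics are bounded in $C^3$ in space, and converge uniformly to the Euclidean metric. Hence they converge in $C^2$ in space. By interpolation, $\nabla^j\Ric\to0$ for $j<m$. The evolution equation of $\nabla^m\Ric$ then shows that each of its coordinate components $y$ is a uniformly bounded solution to an equation
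\[
\partial_ty=\partial_a\left(g^{ab}\partial_by+F^a\right)+F^0,\qquad F^a,F^0\to0\quad\mbox{uniformly}.
\]
Along $\{s=0\}$ the field $\partial_s$ is normal at all times.

If $y$ has an odd number of $s$ indices, then $y\to0$ on $\{s=0\}$ by Lemma \ref{parity}. The De Giorgi--Nash estimate at the boundary \cite[Chapter III, \S10]{Lady} gives $|y|\leq o(1)+Cs^\theta$ near the origin, for some $\theta>0$. So $y(x_i,0)\to0$.

If the number is even, Lemma \ref{parity} with $k=m+1$ shows that $\partial_sy\to0$ on $\{s=0\}$. Subtracting from $F^s$ a bounded function independent of $s$, we may assume that $g^{sb}\partial_by+F^s=0$ there. After an even reflection, the interior De Giorgi--Nash estimate gives a uniform H\"older bound for $y$ near the origin. Also $y(\cdot,0)\to0$ weakly, because $\nabla^{m-1}\Ric\to0$. So again $y(x_i,0)\to0$.

We have shown that $\Theta(x_i,0)\to0$, a contradiction.
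\end{proof}

\section{On the double of a Ricci flow}

The following fact is well known; we include a short proof.

\begin{proposition}\label{double}
The double of a smooth three-dimensional Ricci flow with totally geodesic boundary is a smooth Ricci flow.
\end{proposition}

\begin{proof}
By Lemma \ref{parity} with $\lambda=0$, all the tensors $\nabla^k\Ric$ are even along the boundary. Use Fermi coordinates $(v,s)$ for one time $\bar t$. We must show that the Taylor series of $g(t)$ at $s=0$ is invariant under the map $s\mapsto-s$.

At time $\bar t$ the fields $\partial_{v^i}$ solve the Jacobi equation along the normal geodesics, with zero initial derivative. In a parallel frame the coefficients of this equation have even Taylor series, and hence so do these solutions. This proves the invariance at time $\bar t$.

Suppose that it holds at all times for the terms of order less than $k$. Expand $\nabla_s^k\Ric$ in coordinates. Its odd part vanishes at $s=0$, so the odd part of $\partial_s^k\Ric$ there is a linear function of the odd part of $\partial_s^kg$. The latter therefore satisfies a homogeneous linear ordinary differential equation in $t$. It vanishes at $\bar t$, and so it vanishes at all times.
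\end{proof}

\end{document}
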